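\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,url}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cay}{\mathrm{Cay}}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[A short proof for small cancellation labellings]{A short proof of the existence of\\ graphical small cancellation labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osajda (2020) proved that sequences of bounded degree graphs with growing girth and bounded diameter-to-girth ratio have graphical small cancellation labellings over a finite alphabet, and therefore embed isometrically in Cayley graphs of finitely generated groups. Esperet and Giocanti (2023) shortened the proof and greatly reduced the alphabet. Both proofs rely on a case analysis of overlapping paths that carry the same word. In this note we replace that analysis by a single observation on the last edges of the two paths. The result is a short, self-contained proof of the theorem of Esperet and Giocanti, with a smaller number of labels.
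\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group generated by a finite symmetric set $S$. Its Cayley graph $\Cay(\Gamma,S)$ has vertex set $\Gamma$, and two elements are adjacent when one is obtained from the other by right multiplication by a generator. Many large-scale properties of this graph depend on $\Gamma$ alone and are inherited by isometric subgraphs. One can thus build groups that fail such a property by placing suitable finite graphs inside a Cayley graph.

Gromov \cite{Gro03} used this idea with expanders of large girth, and obtained finitely generated groups with no coarse embedding into Hilbert space. He also introduced the graphical small cancellation condition. It asks for a labelling of the edges of a sequence of graphs $(G_n)_{n\ge1}$ in which every path that is long compared to the girth of its graph can be identified from the word it carries. Taking the labels as generators and the words on cycles as relators then gives a group whose Cayley graph contains every $G_n$ isometrically.

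Osajda \cite{Osa20} proved that finitely many labels suffice under mild assumptions on the graphs. He used the Lov\'asz Local Lemma \cite{EL75} twice, in the manner of the work of Alon, Grytczuk, Ha\l uszczak and Riordan on nonrepetitive colourings \cite{AGHR02}. Esperet and Giocanti \cite{EG23} replaced the two applications by one counting argument in the style of Rosenfeld \cite{Ros20}, and needed far fewer labels. Theirs is the simplest earlier proof that we know. Variants of the theorem have since been given by Tucker-Drob \cite[Lemma 4.2]{TD26}, who reuses their argument, and by Yu \cite[Section 3]{Yu26}, who allows many graphs of the same girth.

The aim of this note is to give a simpler proof of the theorem of Esperet and Giocanti. The difficulty in \cite{Osa20,EG23} comes from pairs of paths that share edges. We show that these pairs need no separate treatment. If two walkers follow paths in a forest at the same speed and never meet, then at every step one of them crosses an edge that neither has used before. In a random labelling with $L$ labels, two such paths of length $k$ therefore carry the same word with probability exactly $L^{-k}$, as if they were disjoint. The theorem then follows by summing one series.

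\section{Preliminaries}

Graphs are finite and simple. A \emph{path} of \emph{length} $k$ is a sequence $P=x_0,\ldots,x_k$ of distinct vertices in which consecutive vertices are adjacent. In particular, paths have a direction.

Let $S$ be a finite set with a fixed-point-free involution $a\mapsto\bar a$. A \emph{labelling} of a graph gives each ordered pair $(x,y)$ of adjacent vertices a label $\ell(x,y)\in S$, subject to $\ell(y,x)=\overline{\ell(x,y)}$. It is \emph{reduced} if the labels leaving each vertex are pairwise distinct. The \emph{word} of $P$ is $\ell(P):=\ell(x_0,x_1)\cdots\ell(x_{k-1},x_k)$. In a \emph{random labelling}, each edge is read in some fixed direction and receives a uniform element of $S$, independently of the other edges.

Labellings $(\ell_n)_{n\ge1}$ of a sequence $\mathcal G=(G_n)_{n\ge1}$ of disjoint graphs have the \emph{$C'(\lambda)$-small cancellation property} if they are reduced and, for every $n$, the word of a path of length at least $\lambda\cdot\girth(G_n)$ in $G_n$ is the word of no other path in $\mathcal G$. The following is the main result of \cite{EG23}.

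\begin{theorem}[{\cite[Theorem 3.1]{EG23}}]\label{thm:EG}
Fix reals $0<\lambda\le\frac16$ and $A>0$, and an integer $\Delta\ge3$. Suppose that the graphs of $\mathcal G=(G_n)_{n\ge1}$ have maximum degree at most $\Delta$ and satisfy, for all $n\ge1$,
\[
\diam(G_n)\le A\cdot\girth(G_n)\quad\text{and}\quad
1<\lfloor\lambda\cdot\girth(G_n)\rfloor<\lfloor\lambda\cdot\girth(G_{n+1})\rfloor .
\]
Then for every even integer $L\ge2(\Delta-1)+26(\Delta-1)^{2A/\lambda+2}$, there are labellings of $\mathcal G$ over a set of $L$ labels with the $C'(\lambda)$-small cancellation property.
\end{theorem}

The proof in \cite{EG23} counts partial labellings. When two paths $P$ and $Q$ have the same word, the labels of $P$ are erased and must then be reconstructed. If the paths overlap, this is done by cutting each of them into four pieces, and using a periodicity argument or a reflection argument according to the direction of the overlap. Our proof differs in two ways.

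\begin{itemize}
\item We reconstruct nothing and do not distinguish overlapping pairs from disjoint ones. Lemma \ref{lem:paths} gives the same probability for both. This is the new ingredient.
\item We do not work with partial labellings. All constraints are ordinary bad events for a random labelling, and we avoid them with a standard form of the Local Lemma, which we prove in a few lines (Lemma \ref{lem:local}).
\end{itemize}

Labelling the graphs one after the other goes back to \cite{Osa20}. From \cite{EG23} we keep the treatment of all constraints in a single round, the elementary estimates on numbers of paths, and the following notion. Let $P=x_0,\ldots,x_k$ and $Q=y_0,\ldots,y_k$ be paths, with undirected edges $e_t=x_{t-1}x_t$ and $f_t=y_{t-1}y_t$. They \emph{collide} if $x_t=y_t$ or $e_t=f_t$ for some $t$. Paths in different graphs never collide. As in \cite{EG23}, we use the following fact:
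\begin{equation}\label{eq:collide}
\text{\emph{in a reduced labelling, colliding paths with the same word are equal.}}
\end{equation}
Indeed, such paths cannot cross an edge $e_t=f_t$ in opposite directions, since $a\ne\bar a$. So $x_t=y_t$ for some $t$, and from this vertex the word determines the path, both forwards and backwards.

\section{Simpler cancellation labellings}\label{sec:main}

We prove the following strengthening of Theorem \ref{thm:EG}.

\begin{theorem}\label{thm:main}
Let $\lambda,A,\Delta,\mathcal G$ satisfy the assumptions of Theorem \ref{thm:EG}. Then for every even integer
\[
L\ge20(\Delta-1)^{A/\lambda+2},
\]
there are labellings of $\mathcal G$ over a set $S$ of $L$ labels with the $C'(\lambda)$-small cancellation property.
\end{theorem}

The bound is smaller than that of Theorem \ref{thm:EG} for all values of the parameters. In \cite[Section 4]{EG23}, exponents arbitrarily close to $A/\lambda+2$ are reached by discarding the first graphs of the sequence. We can keep these graphs simply because we round $\lambda\cdot\girth(G_n)$ up instead of down.

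By a theorem of Gromov \cite{Gro03} (see \cite{Oll06,Gru15} for proofs), connected graphs with $C'(\frac16)$-small cancellation labellings embed isometrically in $\Cay(\Gamma,S)$, where $\Gamma$ is generated by $S$ and has as relators the words $a\bar a$ and the words read around cycles. This has the usual consequence.

\begin{corollary}
For $\mathcal G$ and $L$ as in Theorem \ref{thm:main}, some group with $L$ generators has a Cayley graph in which every graph of $\mathcal G$ embeds isometrically.
\end{corollary}

The proof of Theorem \ref{thm:main} uses two lemmas.

\begin{lemma}\label{lem:paths}
Let $P$ and $Q$ be non-colliding paths of length $k\ge1$ in a graph of girth greater than $2k$. Then the last edge of one of them does not lie on the other. Consequently, a random labelling with $L$ labels satisfies $\Pr[\ell(P)=\ell(Q)]=L^{-k}$.
\end{lemma}

\begin{proof}
Suppose that $f_k=e_a$ and $e_k=f_b$, where $a,b<k$ since $e_k\ne f_k$. The union of $P$ and $Q$ has at most $2k$ edges, so it is a forest, and there is only one path in it with first edge $e_a$ and last edge $e_k$. Hence $e_a,\ldots,e_k$ is the reverse of $f_b,\ldots,f_k$. But then $a=b$, and $P$ and $Q$ collide at the middle vertex or middle edge of this subpath, a contradiction.

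So we may assume by symmetry that $e_k$ is not on $Q$. The last letter of $\ell(P)$ is then uniform and independent of all the other letters of $\ell(P)$ and $\ell(Q)$. Thus $\Pr[\ell(P)=\ell(Q)]$ is $1/L$ times the same probability for the two paths without their last edges, and we conclude by induction on $k$.
\end{proof}

The second lemma is not new. Up to a constant factor, it is a case of Beck's variant of the Local Lemma (see \cite[Section 2]{Koz13}), and the proof below is the induction of \cite{Ros20,WW20,EG23} written with probabilities.

\begin{lemma}\label{lem:local}
Consider a random labelling of a graph $G$ and a finite family of bad events, where each bad event $B$ depends only on the labels of a non-empty set $E(B)$ of edges. If every edge $e$ satisfies
\begin{equation}\label{eq:local}
\sum_{B\,:\,e\in E(B)}2^{|E(B)|}\Pr(B)\le1,
\end{equation}
then some labelling avoids all the bad events.
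\end{lemma}

\begin{proof}
For $F\subseteq E(G)$, let $p(F)$ be the probability that no bad event $B$ with $E(B)\subseteq F$ occurs. As $p(\emptyset)=1$, it suffices to show that $p(F)\ge\frac12p(F\setminus\{e\})$ whenever $e\in F$. We use induction on $|F|$. A union bound and the independence of disjoint sets of labels give
\[
p(F\setminus\{e\})-p(F)\le\sum_{B\,:\,e\in E(B)\subseteq F}\Pr(B)\,p(F\setminus E(B)).
\]
Applying the induction hypothesis $|E(B)|-1$ times yields $p(F\setminus E(B))\le2^{|E(B)|-1}p(F\setminus\{e\})$. By \eqref{eq:local}, the sum above is therefore at most $\frac12p(F\setminus\{e\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d:=\Delta-1$, $M:=d^{A/\lambda+2}$ and $k_i:=\lceil\lambda\cdot\girth(G_i)\rceil$. By assumption $L\ge20M$, the sequence $(k_i)$ is non-decreasing, and $i+1\le k_i<\frac12\girth(G_i)$.

Suppose that $\ell_1,\ldots,\ell_{n-1}$ have been chosen, and let $\ell_n$ be a random labelling of $G_n$. The bad events are the following.
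\begin{enumerate}
\item[(a)] For each pair of edges with a common vertex: they leave this vertex with the same label.
\item[(b)] For each $i\le n$ and each unordered pair of non-colliding paths of length $k_i$, say $P$ in $G_n$ and $Q$ in $G_i$: the words $\ell_n(P)$ and $\ell_i(Q)$ are equal.
\end{enumerate}
An event of type (a) depends on two edges and has probability $1/L$. An event of type (b) depends on the at most $2k_i$ edges of $G_n$ that lie on $P$ or $Q$, and has probability $L^{-k_i}$. This is clear if $i<n$, and is Lemma \ref{lem:paths} if $i=n$.

Fix an edge $e$ of $G_n$. It is involved in at most $2d$ events of type (a). For an event of type (b) involving $e$, we may name the paths so that $e$ is on $P$, which leaves at most $2k_id^{k_i-1}$ choices for $P$. Since
\[
|V(G_i)|\le1+\Delta\,\frac{d^{\diam(G_i)}-1}{d-1}\le3d^{\diam(G_i)}\le3d^{Ak_i/\lambda},
\]
there are at most $3d^{Ak_i/\lambda}\cdot\Delta d^{k_i-1}$ choices for $Q$. As $6\Delta\le5d^2$, the product of these two numbers is at most $5k_iM^{k_i}$. The sum in \eqref{eq:local} is thus at most
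\[
\frac{8d}{L}+\sum_{i=1}^n5k_i\Big(\frac{4M}{L}\Big)^{k_i}
\le\frac15+5\sum_{k\ge2}\frac{k}{5^{k}}=\frac15+\frac9{16}<1,
\]
where we used $L\ge20M\ge40d$, $k_i\ge i+1$, and the fact that $k/5^k$ decreases with $k$. By Lemma \ref{lem:local}, we can choose $\ell_n$ so that no bad event occurs.

The labellings obtained in this way are reduced, by (a). Suppose that a path $P$ in $G_n$ and a path $Q$ in $G_i$, with $i\le n$, have the same word, of length at least $\min(k_i,k_n)=k_i$. By (b), their initial subpaths of length $k_i$ collide, and so $P=Q$ by \eqref{eq:collide}. This is the $C'(\lambda)$-small cancellation property.
\end{proof}

\section{Reducing the number of generators}

The proof of Theorem \ref{thm:main} is complete, and does not depend on this section. Esperet and Giocanti also showed that for $\lambda=\frac16$, a subsequence of the cubic Ramanujan graphs of Chiu \cite{Chiu92} can be labelled with only 96 labels. We check that Lemma \ref{lem:paths} is enough for this too. The computation is essentially theirs.

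We first adjust Lemma \ref{lem:local}. Let $\theta>1$. For each bad event $B$ and each $e\in E(B)$, choose a set $X_{B,e}\subseteq E(B)$ containing $e$, and suppose that $B$ has conditional probability at most $q_B$ given any labels outside $X_{B,e}$. In the proof of the lemma, we can replace $2$ by $\theta$ and $\Pr(B)\,p(F\setminus E(B))$ by $q_B\,p(F\setminus X_{B,e})$. Condition \eqref{eq:local} then becomes
\begin{equation}\label{eq:theta}
\sum_{B\,:\,e\in E(B)}\theta^{|X_{B,e}|-1}q_B\le1-\frac1\theta .
\end{equation}

For type (a) we take $X_{B,e}=\{e\}$ and $q_B=1/L$. For type (b), with $e$ on $P$, we take $X_{B,e}=E(P)$ and $q_B=L^{-k_i}$. This needs justification only when $i=n$. Suppose that two labellings in $B$ differ exactly on a non-empty set $D\subseteq E(P)$. Then $e_t\in D$ if and only if $f_t\in D$. There are $|D|$ such indices $t$, so $D\subseteq E(Q)$ as well. For the largest of them, the initial subpaths of length $t$ contradict Lemma \ref{lem:paths}. Hence the labels outside $P$ have at most one extension in $B$, as required.

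Chiu's graphs have unbounded girth and satisfy $|V(G)|\le2^{(3\girth(G)+6)/4}$ (see \cite[Section 4]{EG23}). With $\lambda=\frac16$ this gives $|V(G_i)|\le2^{(9k_i+3)/2}$, so for each $i$, an edge is involved in at most $5k_i2^{13k_i/2}$ events of type (b). Take $L=96$ and $\theta=\frac{21}{20}$, so that $\rho:=2^{13/2}\theta/L<1$. For a subsequence along which $k_i$ is strictly increasing, the left-hand side of \eqref{eq:theta} is at most $\frac1{24}+5\sum_{k\ge k_1}k\rho^k$. This is less than $\frac1{21}=1-\frac1\theta$ when $k_1$ is large enough, so 96 labels suffice.

\section{Conclusion}

The proof in \cite{EG23} gives slightly more than Theorem \ref{thm:EG} states, as it also excludes repeated words of length $\lfloor\lambda\cdot\girth(G_n)\rfloor$. Ours does the same, within their bound on $L$. It suffices to round down in the definition of $k_i$, so that $\girth(G_i)\le2k_i/\lambda$, and to take $M=(\Delta-1)^{2A/\lambda+2}$ and $L\ge20M$. As in \cite{EG23,TD26}, the diameter serves only to bound the size of the graphs, and any bound on $|V(G_n)|$ that is exponential in the girth gives a finite alphabet.

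For $\Delta$-regular graphs, Esperet and Giocanti observed that $\Omega(\Delta^{1/(2\lambda)+1})$ labels are necessary. The optimal exponent thus lies between $1/(2\lambda)+1$ and $A/\lambda+2$, and their problem of closing this gap is not settled here.

\end{document}
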